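# The optimal Łojasiewicz–Simon exponent depends only on the critical scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amdeberhan and Hà proved that the optimal Łojasiewicz–Simon exponent of an analytic functional is determined by the pair $(J(\Gamma),(\Gamma))$, where $\Gamma$ is the reduced energy and $J(\Gamma)$ is its Jacobian ideal. Under the same hypotheses, we prove that the exponent depends only on the abstract algebra $\mathcal O/J(\Gamma)$. It is thus an invariant of the Euler–Lagrange equation, independent of the energy. We compute it when the critical scheme is everywhere locally a cone defined in a single degree. We also determine the Yang–Mills exponent, for every compact structure group, at every flat connection on a closed manifold with Kähler or virtually abelian fundamental group, and at every Yang–Mills connection on a closed oriented surface.

## 1. Introduction

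### 1.1. Setting and known results

We use the hypotheses of [AH, §2]. Let $X,Y$ be real Banach spaces with a continuous pairing $Y\times X\to\mathbb R$. Let $E$ be analytic near $0\in X$, with $E(0)=0$, $dE(0)=0$, and $dE(x)=\langle M(x),\cdot\rangle$ for an analytic map $M$ into $Y$. The operator $L=DM(0)$ is Fredholm, with kernel $K$. There are splittings $X=K\oplus Z$ and $Y=\operatorname{Ran}L\oplus Z^\circ$, where $Z^\circ$ is the annihilator of $Z$, and restriction $Z^\circ\to K^*$ is an isomorphism.

Let $\theta(E)$ be the infimum of the $\theta\in[1/2,1)$ for which $|E|^\theta\le C\|M\|_Y$ near $0$. For small $\xi\in K$, let $c(\xi)\in\xi+Z$ be the small solution of $M(c(\xi))\in Z^\circ$. The *reduced energy* is $\Gamma=E\circ c$. We write $\mathcal O$ or $\mathcal O_n$ for the ring of real analytic germs, $\mathfrak m$ for its maximal ideal, and $J(f)$ for the ideal generated by the partial derivatives of $f$.

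The main results of Amdeberhan and Hà [AH, Theorems 2.4, 2.5, 3.1, 3.4] are as follows. The germ $\Gamma$ is well defined up to right equivalence, it lies in $\mathfrak m^3$, and $\theta(E)=\theta(\Gamma)$. If $\Gamma=0$, then $\theta(E)=1/2$. Otherwise
$$
\theta(E)=\sup_\gamma\frac{\nu_\gamma(J(\Gamma))}{\nu_\gamma(\Gamma)}\ \ge\ 1-\frac1{\operatorname{ord}\Gamma},\tag{1}
$$
where $\nu_\gamma$ is the order along a real analytic arc $\gamma$ with $\Gamma\circ\gamma\not\equiv0$. The exponent is rational and attained; in finite dimensions this goes back to [BR].

Formula (1) uses both the energy and its Jacobian ideal. The Jacobian ideal alone was known to suffice in special cases: isolated complex singularities [Te], real germs with an isolated zero [Gw], and the Morse–Bott case [F1].

For Yang–Mills energy, [AH, Theorems 4.5, 4.7] obtains the exponent $3/4$ at the product connection in two cases: on $\mathbb T^2$ for nonabelian $\mathfrak g$, using [Fi], and on $\mathbb T^n$ for $\mathrm{SU}(2)$. Both use the flat metric. The exponent is $1/2$ at Morse–Bott points [F2]. The general inequalities of [Rå, F3] do not specify the exponent.

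Similarly, the distance to the flat connections is at most $C\|F\|^\lambda$ for an unspecified $\lambda>0$ [Fu, F3]. Nishinou [Ni] obtained $\lambda=1/2$ for $\mathrm{SU}(2)$ over $\mathbb T^2$, which is sharp by an example of Mrowka [F3, Appendix A].

### 1.2. New results

Put
$$\mathcal Q(E)=\mathcal O/J(\Gamma).$$
Since $D\Gamma(\xi)=M(c(\xi))|_K$, this is the local ring of the possibly nonreduced solution space of $M=0$, which we call the critical scheme. An algebra $R$ is a *retract* of $R'$ if there are local $\mathbb R$-algebra homomorphisms $R\to R'\to R$ whose composite is the identity.

**Theorem A.** *Let $E,E'$ satisfy the hypotheses above, possibly on different Banach spaces.*

1. *If $\mathcal Q(E)\cong\mathcal Q(E')$, then $\theta(E)=\theta(E')$. More generally, if $\mathcal Q(E)$ is a retract of $\mathcal Q(E')$, then $\theta(E)\le\theta(E')$.*
2. *Suppose $J=J(\Gamma)\neq0$. Let $J^\natural$ be the ideal generated by all $h\in\mathfrak m$ with $J(h)\subset J$. Then*
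$$\theta(E)=\sup_{\nu_\gamma(J)<\infty}\frac{\nu_\gamma(J)}{\nu_\gamma(J^\natural)}.$$
3. *The real integral closure of $J$ does not determine $\theta(E)$. The set of all optimal exponents is exactly $\{1/2\}\cup(\mathbb Q\cap[2/3,1))$.*

No isolatedness or sign assumption is made. The algebra carries strictly less information than the pair in (1): the germs $x^4+y^4$ and $x^4-y^4$ have the same algebra but different zero sets. Part 3 shows that part 1 cannot be read off from the arc orders of $J$.

Call an analytic algebra a *cone of degree $k\ge2$* if it is isomorphic to $\mathcal O_e/(q)$, where $q$ is a nonzero polynomial map homogeneous of degree $k$. Call $\mathcal O_e$ a cone of degree $1$. The algebra $\mathcal O/(g)$ is *$k$-conical* if it is a cone of degree $k$ and, at every nearby real zero $p$ of $g$, the local ring $\mathcal O_p/(g)$ is a cone of degree at most $k$.

**Theorem B.**

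1. *If $\mathcal Q(E)$ is $k$-conical, then $\theta(E)=k/(k+1)$.*
2. *If $g$ is an analytic map germ and $\mathcal O/(g)$ is $k$-conical, then $\theta(|g|^2)=1-\frac1{2k}$, and $\operatorname{dist}(x,g^{-1}(0))\le C|g(x)|^{1/k}$ near $0$.*

For example, by taking Schur complements, the $k\times k$ minors of a generic matrix define a $(k-s)$-conical algebra at a matrix of rank $s<k$. So the determinantal exponent of [AH, Theorem 3.9] holds for *every* system of generators of that ideal.

Now let $N$ be a closed connected Riemannian manifold of dimension $n\ge2$. Let $G$ be a compact Lie group with an invariant inner product on $\mathfrak g$, and let $P\to N$ be a principal $G$-bundle. At a smooth Yang–Mills connection $A$ we use, as in [AH], the gauge-fixed energy
$$
\mathcal E_A(b)=\tfrac12\|F_{A+b}\|_2^2-\tfrac12\|F_A\|_2^2+\tfrac12\|d_A^*b\|_2^2,
$$
with $X=W^{1,p}$, $Y=W^{-1,p}$ and $n<p<\infty$. Consider the following condition.

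**(K)** Some finite-index subgroup of $\pi_1(N)$ is a retract of the fundamental group of a compact Kähler manifold.

Condition (K) does not involve the metric. It holds for compact Kähler manifolds and all closed surfaces. It also holds when $\pi_1(N)$ is virtually abelian or virtually free.

**Theorem C.** *Assume (K).*

1. *For every smooth flat connection $A$, we have $\theta(\mathcal E_A)=3/4$ if the bracket*
$$H^1_A(N;\operatorname{ad}P)\times H^1_A(N;\operatorname{ad}P)\to H^2_A(N;\operatorname{ad}P)$$
*is nonzero, and $\theta(\mathcal E_A)=1/2$ otherwise.*
2. *Let $2\le p<\infty$ and $p>n/2$. There are $\varepsilon,C>0$ such that every $W^{1,p}$ connection $B$ on $P$ with $\|F_B\|_p\le\varepsilon$ satisfies*
$$
\|F_B\|_2^{3/2}\le C\|d_B^*F_B\|_{W_B^{-1,2}},\qquad
\|B-A'\|_{W_B^{1,p}}\le C\|F_B\|_p^{1/2}
$$
*for some flat connection $A'$. The Sobolev norms here are defined using $B$. Both powers are sharp if the bracket is nonzero at some flat connection on $P$.*
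3. *If $N$ is an oriented surface, then $\theta(\mathcal E_A)\in\{1/2,3/4\}$ at every smooth Yang–Mills connection, minimizing or not. The criterion in part 1 applies with $\operatorname{ad}P$ replaced by the flat bundle $\ker\operatorname{ad}(*F_A)$.*

On $\mathbb T^n$ the cohomology is $\Lambda^*\mathbb R^n\otimes\mathfrak h$, where $\mathfrak h\subset\mathfrak g$ is fixed by the holonomy. Thus, for all $n$, $G$, $P$ and all metrics, the exponent is $3/4$ exactly when $\mathfrak h$ is nonabelian. Without (K), every value $1-\frac1{2k}$, $k\ge2$, occurs (Example 4.4).

## 2. Proof of Theorem A

We start with a Lagrange-multiplier form of the Bochnak–Łojasiewicz inequality.

**Lemma 2.1.** *Let $h$ be a real analytic function and $g$ an $\mathbb R^m$-valued analytic map near $0\in\mathbb R^n$, with $h(0)=0$. There is $C$ such that, for all $x$ near $0$ and all $v\in\mathbb R^m$,*
$$|h(x)|\le C\big(|\nabla h(x)-Dg(x)^Tv|+|g(x)|\,|v|\big).$$

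*Proof.* Let $S$ be the set of $(x,\delta)$ for which some $v$ satisfies
$$|\nabla h(x)-Dg(x)^Tv|+|g(x)||v|<\delta|h(x)|.$$
By Tarski–Seidenberg, this is a semialgebraic condition on $(h,\nabla h,g,Dg,\delta)$. Hence $S$ is semianalytic.

If the lemma fails, then $(0,0)\in\overline S$. Curve selection gives an analytic arc $(\gamma(t),\delta(t))$ starting at $(0,0)$ and lying in $S$ for $t>0$. Comparing leading terms gives, for small $t>0$,
$$0<|h\circ\gamma|\le 2t|(h\circ\gamma)'|,\qquad t|(g\circ\gamma)'|\le C|g\circ\gamma|.$$
For every $v$,
$$(h\circ\gamma)'=\langle\nabla h-Dg^Tv,\gamma'\rangle+\langle v,(g\circ\gamma)'\rangle .$$
At each $t$, choose $v$ as in the definition of $S$. We obtain $|h\circ\gamma|\le C'\delta(t)|h\circ\gamma|$, a contradiction for small $t$. ∎

The main step is the following self-improvement of the gradient inequality.

**Theorem 2.2.** *Let $f\in\mathfrak m^2$ and $h\in\mathfrak m$ satisfy $J(h)\subset J(f)$. Then $|h|^{\theta(f)}\le C|\nabla f|$ near $0$.*

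*Proof.* Put $g=\nabla f$, $H=\nabla^2f$ and $\beta=1/\theta(f)\in(1,2]\cap\mathbb Q$. On a small closed ball $|x|\le2r$ we have $|f|\le c_0|g|^\beta$, and $\nabla h=Ag$ for an analytic matrix $A$. All constants below are positive.

*Step 1: a seminorm for which $A$ is bounded.* At each $x$, define a seminorm on $\mathbb R^n$ by
$$\|\zeta\|_x=\inf_v\big(|\zeta-H(x)v|+|g(x)||v|\big).$$
It satisfies $\|\zeta\|_x\le|\zeta|$ and $\|Hv\|_x\le|g||v|$.

Differentiating $\nabla h=Ag$ gives $\nabla^2h=AH+O(|g|)$. Both Hessians are symmetric, so
$$|AH-HA^T|\le C|g|.$$
Now
$$A\zeta-H(A^Tv)=A(\zeta-Hv)+(AH-HA^T)v.$$
Using $A^Tv$ in the infimum for $A\zeta$ gives $\|A\zeta\|_x\le c_1\|\zeta\|_x$. Lemma 2.1 then yields
$$|h(x)|\le C\|\nabla h\|_x=C\|Ag\|_x\le c_2\|g\|_x.\tag{2}$$

*Step 2: a barrier.* Let $\phi=f+2c_0|g|^\beta$. This function is $C^1$, because $\beta>1$, and
$$c_0|g|^\beta\le\phi\le3c_0|g|^\beta .$$
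We have $\nabla\phi-g=2c_0\beta|g|^{\beta-2}Hg$, interpreted as $0$ where $g=0$. Hence $\|\nabla\phi-g\|_x\le4\phi$.

For $T\ge T_0:=2(c_1+4c_2)$, put $u=h-T\phi$. Since $T\nabla\phi=Ag-\nabla u$,
$$T\|g\|_x\le|\nabla u|+c_1\|g\|_x+4T\phi .$$
Where $u>0$, both $T\phi$ and $u$ are at most $h$, and hence at most $c_2\|g\|_x$ by (2). Therefore
$$|\nabla u|\ge\frac T2\|g\|_x\ge\frac{T}{2c_2}\,u\qquad\text{on }\{u>0\}.\tag{3}$$

*Step 3: a maximum principle.* Suppose $|x|\le r$ and $u(x)>0$. Put $a=T/(4c_2)$, and maximize $u(y)e^{-a|y-x|}$ over $|y-x|\le r$. At an interior maximum we would have $u(y)>0$ and $|\nabla u(y)|\le au(y)$, contrary to (3). So the maximum is on the boundary, and $u(x)\le e^{-ar}\sup|h|$.

The same argument applies to $-h$. Thus there are $C,c$, independent of $T$, such that
$$|h(x)|\le3c_0T|g(x)|^\beta+Ce^{-cT}\qquad(|x|\le r,\ T\ge T_0).$$
If $g(x)=0$, letting $T\to\infty$ gives $h(x)=0$. Otherwise take $T=(\beta/c)\log(1/|g(x)|)$, which exceeds $T_0$ for small $x$. This gives
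$$|h|\le C|g|^\beta\log(1/|g|).\tag{4}$$

*Step 4: removing the logarithm.* Suppose that no inequality $|h|\le C|g|^\beta$ holds near $0$. Since $\beta$ is rational, the set $\{(x,\delta):|g(x)|^\beta<\delta|h(x)|\}$ is semianalytic. Curve selection gives an arc along which $\operatorname{ord}h<\beta\operatorname{ord}g$. This contradicts (4), or the vanishing of $h$ on $g^{-1}(0)$. ∎

**Lemma 2.3.** *Suppose $I\subset\mathfrak m^2$ and $\mathcal O_n/I$ is a retract of $\mathcal O_{n'}/I'$. Then there are analytic germs $i:(\mathbb R^n,0)\to(\mathbb R^{n'},0)$ and $r:(\mathbb R^{n'},0)\to(\mathbb R^n,0)$ such that*
$$r\circ i=\mathrm{id},\qquad i^*I'\subset I,\qquad r^*I\subset I'.\tag{5}$$

*Proof.* Lift the images of the coordinate functions under the two homomorphisms. This gives $i,r$ satisfying both inclusions, with $\varphi=r\circ i$ equal to the identity modulo $I$. Since $I\subset\mathfrak m^2$, the map $\varphi$ is a local diffeomorphism.

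We have $\varphi^*I\subset I$. The ascending chain $(\varphi^*)^{-j}I$ stabilizes, so $\varphi^*I=I$. Now replace $i$ by $i\circ\varphi^{-1}$. ∎

**Proof of Theorem A.** *Part 1.* Let $\Gamma,\Gamma'$ be the reduced energies. Apply Lemma 2.3 to $I=J(\Gamma)\subset\mathfrak m^2$ and $I'=J(\Gamma')$. By the chain rule, $J(\Gamma\circ r)\subset J(\Gamma')$. Theorem 2.2 gives $|\Gamma\circ r|^{\theta(\Gamma')}\le C|\nabla\Gamma'|$. Composing with $i$,
$$|\Gamma|^{\theta(\Gamma')}\le C|(\nabla\Gamma')\circ i|\le C'|\nabla\Gamma|.$$
Hence $\theta(E)\le\theta(E')$. For an isomorphism, apply this in both directions.

*Part 2.* Theorem 2.2 gives $\theta(E)\nu_\gamma(J^\natural)\ge\nu_\gamma(J)$ for every arc. The reverse bound on the supremum follows from (1), because $\Gamma\in J^\natural$.

*Part 3.* For integers $2l<m\le3l$, let
$$f=x^3+xy^{2l}+y^m.$$
Then $f_x=3x^2+y^{2l}$ and $|f_y|\le Cf_x$, so $|\nabla f|\asymp x^2+y^{2l}$. Thus the real integral closure of $J(f)$, which consists of the germs bounded by a multiple of $|\nabla f|$, does not depend on $m$.

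On the other hand, $|f|\le Cf_x^{m/(2l)}$, and this power is attained on $x=0$. So $\theta(f)=2l/m$. For $l\ge2$ this takes several values as $m$ varies.

Every rational number in $[2/3,1)$ has the form $2l/m$, and $x^2$ has exponent $1/2$. Rationality and (1) exclude all other values. ∎

## 3. Proof of Theorem B

Say that an analytic map germ $g$, with $g(0)=0$, has property $(\mathrm S_k)$ if it admits short approximate Newton steps:

> For every $\eta>0$ there are $C_\eta$ and a neighborhood of $0$ such that, for each $x$ in it, some vector $v$ satisfies
> $$|Dg(x)v-g(x)|\le\eta|g(x)|,\qquad |v|\le C_\eta|g(x)|^{1/k}.\tag{6}$$

**Lemma 3.1.** *If $g'$ has $(\mathrm S_k)$ and $\mathcal O/(g)$ is a retract of $\mathcal O/(g')$, then $g$ has $(\mathrm S_k)$. In particular, $(\mathrm S_k)$ is a property of the algebra.*

*Proof.* First suppose there are maps as in (5). Then $g\circ r=Bg'$ for an analytic matrix $B$, and $|g'\circ i|\le C|g|$. Choose $v'$ satisfying (6) for $g'$ at $y=i(x)$, and put $v=Dr(y)v'$. Then
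$$Dg(x)v-g(x)=B(y)\big(Dg'(y)v'-g'(y)\big)+(DB(y)v')\,g'(y).$$
The norm of this expression is at most $C(\eta+|v'|)|g(x)|$, with $C$ independent of $\eta$. Also $|v|+|v'|\le C'_\eta|g(x)|^{1/k}$, which tends to $0$ with $x$. So $g$ has $(\mathrm S_k)$. This case includes changes of coordinates and of generators.

In general, the implicit function theorem lets us change coordinates and generators so that $g(y,z)=(g_0(y),z)$, with $g_0$ of order at least $2$. Lemma 2.3 and the first case show that $g_0$ has $(\mathrm S_k)$. If $v_0$ is a step for $g_0$, then $(v_0,z)$ is a step for $g$. ∎

In a presentation $R=\mathcal O_e/I$ with $0\ne I\subset\mathfrak m^2$, both the embedding dimension $e$ and the order of $I$ are determined by the Hilbert function of $R$. If $R$ is a cone, its degree therefore equals the order of $I$.

The next proof uses homogeneity to reduce to a sphere, an idea used for moment maps by Neeman [Ne]. Lemma 3.1 allows an induction without a group action.

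**Proposition 3.2.** *Suppose that $R_p=\mathcal O_p/(g)$ is a cone of degree at most $k$ at every zero $p$ of $g$ in an open set $U\subset\mathbb R^n$. Then every such $R_p$ has $(\mathrm S_k)$.*

*Proof.* We use lexicographic induction on $(e,j)$, the embedding dimension and degree of $R_p$. If $j=1$, then $R_p$ is presented by the zero map, and $v=0$ works.

Otherwise $R_p\cong\mathcal O_e/(q)$, with $q\ne0$ homogeneous of degree $j\in[2,k]$. By homogeneity,
$$W=\{w:q(\cdot+w)=q\}$$
is a proper linear subspace. Let $\Sigma$ be a small sphere centered at $0$ in $W^\perp$.

We claim that $q$ has $(\mathrm S_k)$ at each zero $y\in\Sigma$. An isomorphism of analytic local rings extends to neighborhoods, so $\mathcal O_y/(q)\cong R_{p'}$ for some zero $p'\in U$. The order of $q$ at $y$ is less than $j$. Indeed, otherwise the polynomial $q(y+\cdot)$ would equal its top-degree part $q$, forcing $y\in W$.

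If this order is $1$, the embedding dimension drops. If it is at least $2$, the embedding dimension is $e$ and the degree drops. The induction hypothesis proves the claim.

Near a point of $\Sigma$ where $q\neq0$, Euler's identity shows that $v=x/j$ satisfies (6). By compactness, for each $\eta$ there is one constant $C_\eta$ such that (6) has a solution $v(y)$ for $q$ at every $y\in\Sigma$.

A small point outside $W$ has the form $x=w+ty$, with $w\in W$, $y\in\Sigma$ and $0<t\le1$. Put $v=tv(y)$. Then
$$|Dq(x)v-q(x)|=t^j|Dq(y)v(y)-q(y)|\le\eta|q(x)|,$$
$$|v|\le C_\eta t^{1-j/k}|q(x)|^{1/k}\le C_\eta|q(x)|^{1/k}.$$
On $W$, take $v=0$. ∎

**Proof of Theorem B.** We use Łojasiewicz's length estimate [Ł]. If $F\ge0$ is analytic, $F(0)=0$ and $F^\theta\le C|\nabla F|$, then the descending gradient trajectory from a small $x$ ends at a zero of $F$ and has length at most $CF(x)^{1-\theta}$.

*Part 2.* By Proposition 3.2, (6) holds with $\eta=1/2$. Then
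$$D(|g|^2)v=2\langle g,Dg\,v\rangle\ge|g|^2,$$
so $|\nabla|g|^2|\ge c|g|^{2-1/k}$. This gives $\theta(|g|^2)\le1-\frac1{2k}$. The length estimate gives the distance bound.

For the lower bound we may assume $k\ge2$. An isomorphism between presentations with ideals in $\mathfrak m^2$ lifts to a coordinate change, by Lemma 2.3. So in suitable coordinates $(g)=(q(y),z)$, with $q$ homogeneous of degree $k$. Choose $y$ with $q(y)\ne0$. At $(ty,0)$ we have $|g|\asymp t^k$, while the distance to the zero set is comparable to $t$. The length estimate forces $2k(1-\theta)\le1$ for every admissible $\theta$.

*Part 1.* Apply the preceding argument to $g=\nabla\Gamma$. Each small $x$ is joined to a critical point of $\Gamma$ by a path of length at most $C|g(x)|^{1/k}$, along which $|g|$ decreases. By the gradient inequality, $\Gamma$ vanishes at all small critical points. Integration along the path gives
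$$|\Gamma(x)|\le C|g(x)|^{1+1/k}.$$
Hence $\theta(E)\le k/(k+1)$. For $k=1$ this is an equality by definition. For $k\ge2$, the ideal $J(\Gamma)\subset\mathfrak m^2$ has order $k$. So $\operatorname{ord}\Gamma=k+1$, and (1) gives equality. ∎

The condition at nearby points is needed. The quadrics $g=(xz-y^2,xy)$ generate $(x-y^2/z,\,y^3)$ near $(0,0,z)$ for $z\ne0$. By part 2, $|g|^2$ has exponent $5/6$ there. Its exponent at the origin is therefore at least $5/6$.

## 4. Flat connections

Fix a smooth flat connection $A$, with holonomy $\rho:\pi=\pi_1(N,x_0)\to G$. Forms take values in $\operatorname{ad}P$, and $d=d_A$. Write $\Pi$ for harmonic projection, $\mathcal H^j$ for the harmonic $j$-forms, and $\mathsf G$ for the Green operator.

### 4.1. The Kuranishi map

For small $\xi\in\mathcal H^1$, the implicit function theorem in $C^{2,1/2}$ gives an analytic solution $a=a(\xi)=\xi+O(|\xi|^2)$ of
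$$a=\xi-\tfrac12d^*\mathsf G[a\wedge a].\tag{7}$$
Put
$$F_\xi=F_{A+a(\xi)}=\tfrac12(1-dd^*\mathsf G)[a\wedge a],\qquad \kappa(\xi)=\Pi F_\xi\in\mathcal H^2.$$
Then $\Pi a=\xi$, $d^*a=0$, $d^*F_\xi=0$, and
$$\kappa(\xi)=\tfrac12\Pi[\xi\wedge\xi]+O(|\xi|^3).\tag{8}$$
The Hodge decomposition and the Bianchi identity give $F_\xi=\kappa(\xi)-d^*\mathsf G[a\wedge F_\xi]$. Inverting by a Neumann series,
$$F_\xi=T(\xi)\kappa(\xi),\tag{9}$$
where $T(\xi)$ is an analytic family of bounded operators on $C^{1,1/2}$.

Regard $G$ as a real algebraic group. Let $R_\rho$ be the analytic local ring of the scheme $\operatorname{Hom}(\pi,G)$ at $\rho$. The following fact comes from Goldman–Millson's deformation theory [GM1, GM2]; we recall the argument.

**Lemma 4.1.** *For some $m\ge0$, we have $R_\rho\cong\mathbb R\{\xi,t_1,\dots,t_m\}/(\kappa(\xi))$.*

*Proof.* Let $\mathbb R\oplus\mathfrak n$ be a local Artin algebra. Holonomy identifies deformations of $\rho$ over it with flat connections $A+b$, $b\in\Omega^1\otimes\mathfrak n$, modulo the based gauge group
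$$\{e^u:u\in\Omega^0\otimes\mathfrak n,\ u(x_0)=0\};$$
see [GM1, §6].

Let $\mathfrak h\subset\mathfrak g$ consist of the values at $x_0$ of parallel sections. Put $V=\{u\in\Omega^0:u(x_0)\in\mathfrak h^\perp\}$. Then $d$ is injective on $V$, and $\Omega^1=dV\oplus\ker d^*$. By induction on the powers of $\mathfrak n$, every $A+b$ is uniquely of the form $e^u\cdot(A+b')$, with $u\in V\otimes\mathfrak n$ and $d^*b'=0$. Its based gauge orbit corresponds exactly to the pair $(b',u(x_0))$.

If $A+b'$ is flat, the Hodge decomposition shows that $b'$ solves (7) with $\xi=\Pi b'$. By (9), flatness is therefore equivalent to $b'=a(\xi)$ and $\kappa(\xi)=0$.

The two rings, with $m=\dim\mathfrak h^\perp$, thus have naturally the same points over Artin algebras. Their completions are isomorphic. By Artin's approximation theorem [Ar], so are the rings. ∎

### 4.2. From $\kappa$ to the energy

Write $\Phi(b)=(F_{A+b},d^*b)$, so that $\mathcal E_A=\frac12\|\Phi\|_2^2$. This functional is a continuous polynomial on $W^{1,p}$, $p>n$, and its Hessian is the Hodge Laplacian. As in [AH, §4.1], elliptic theory gives the hypotheses of §1.1, with $K=\mathcal H^1$ and $Z=\ker\Pi$.

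**Proposition 4.2.**

(a) *The reduced energy of $\mathcal E_A$ satisfies $\Gamma\asymp|\kappa|^2$.*

(b) *Suppose $\kappa$ has $(\mathrm S_k)$. Let $n<s<\infty$ and $2\le q\le s$. If $b\in W^{1,q}\cap L^s$, and $\|b\|_s$ and $\|\Phi(b)\|_q$ are sufficiently small, then*
$$\|\Phi(b)\|_2^{2-1/k}\le C\|d\mathcal E_A(b)\|_{W^{-1,2}}.$$
*Moreover, there is a flat connection $A+a'$ with $\|b-a'\|_{W^{1,q}}\le C\|\Phi(b)\|_q^{1/k}$.*

*Proof.* Fix $s,q$ as in (b). Write $\xi=\Pi b$ and $b=a(\xi)+z$, so that $\Pi z=0$. Then
$$\Phi(b)=\big(F_\xi+dz+[a\wedge z]+\tfrac12[z\wedge z],\ d^*z\big).$$
Since $s>n$, the Hölder and Sobolev inequalities give
$$\|[a\wedge z]\|_q+\|[z\wedge z]\|_q\le C\|b\|_s\|z\|_{W^{1,q}}.\tag{10}$$
The $L^q$-bounded projections $\Pi$ and $dd^*\mathsf G$ send $F_\xi+dz$ to $\kappa(\xi)$ and $dz$, respectively. We also have the elliptic estimate $\|z\|_{W^{1,q}}\le C(\|dz\|_q+\|d^*z\|_q)$. For small $\|b\|_s$, these facts together with (9) and (10) give
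$$\|\Phi(b)\|_q\asymp|\kappa(\xi)|+\|z\|_{W^{1,q}}.\tag{11}$$
In particular, (10) and (11) hold with $q=2$.

For $w\in\mathcal H^1$, put $\dot a=Da(\xi)w$. Since $\partial_wF_\xi=d\dot a+[a\wedge\dot a]$ and $d^*\dot a=0$, direct expansion gives
$$D\Phi(b)(z+\dot a)-\Phi(b)=\big(\partial_wF_\xi-F_\xi+\tfrac12[z\wedge z]+[z\wedge\dot a],\ 0\big).\tag{12}$$

(a) Take $b=c(\xi)$. By (11), $\Gamma(\xi)\ge c|\kappa(\xi)|^2$. By the definition of $c(\xi)$, we have $d\mathcal E_A(b)z=0$. Pair (12), for $w=0$, with $\Phi(b)$ to obtain
$$\|\Phi(b)\|_2^2\le C\|\Phi(b)\|_2\big(|\kappa(\xi)|+\|b\|_s\|\Phi(b)\|_2\big).$$
Absorbing the last term gives $\Gamma(\xi)\le C|\kappa(\xi)|^2$.

(b) Choose $w$ satisfying (6) for $\kappa$ at $\xi$, and put $v=z+\dot a$. By (9),
$$\partial_wF_\xi-F_\xi=T(D\kappa\,w-\kappa)+(\partial_wT)\kappa.$$
Hence (10)–(12) give
$$\|D\Phi(b)v-\Phi(b)\|_2\le C(\eta+|w|+\|b\|_s)\|\Phi(b)\|_2,$$
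with $C$ independent of $\eta$. Choose first $\eta$ and then $\|b\|_s$ small, so that the coefficient is at most $1/2$. Then
$$d\mathcal E_A(b)v\ge\tfrac12\|\Phi(b)\|_2^2.$$
By (6) and (11), $\|v\|_{W^{1,2}}\le C\|\Phi(b)\|_2^{1/k}$. This proves the gradient inequality.

The distance bound in the proof of Theorem B used only $(\mathrm S_k)$. It gives a zero $\xi'$ of $\kappa$ with $|\xi-\xi'|\le C|\kappa(\xi)|^{1/k}$. Put $a'=a(\xi')$. The connection $A+a'$ is flat by (9), and (11) gives the required estimate. ∎

Since $W^{-1,p}\subset W^{-1,2}$ continuously for $p\ge2$, Proposition 4.2 and (1) imply:
$$
\begin{aligned}
\kappa\text{ has }(\mathrm S_k)&\ \Longrightarrow\ \theta(\mathcal E_A)\le1-\tfrac1{2k},\\
\kappa\ne0&\ \Longrightarrow\ \theta(\mathcal E_A)\ge1-\tfrac1{2\operatorname{ord}\kappa},\\
\kappa=0&\ \Longrightarrow\ \theta(\mathcal E_A)=\tfrac12 .
\end{aligned}\tag{13}
$$

**Corollary 4.3.** *On any closed manifold, if $R_\rho$ is $k$-conical, then $\theta(\mathcal E_A)=1-\frac1{2k}$ for every metric.*

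*Proof.* By Lemma 4.1, $\mathcal O/(\kappa)$ is a retract of $R_\rho$. So $\kappa$ has $(\mathrm S_k)$, by Proposition 3.2 and Lemma 3.1. Since $(\kappa)\subset\mathfrak m^2$, Lemma 4.1 also gives $\kappa=0$ if $k=1$, and $\operatorname{ord}\kappa=k$ otherwise. Apply (13). ∎

### 4.3. Proof of Theorem C, parts 1 and 2

We use the theorem of Goldman and Millson [GM1, Theorem 1]:

> Let $\Lambda$ be the fundamental group of a compact Kähler manifold and $G$ a real algebraic group. At a representation with bounded image, the analytic germ of $\operatorname{Hom}(\Lambda,G)$ is isomorphic to the germ at $0$ of a scheme defined by homogeneous quadratic equations.

For compact $G$ this applies at every real point. By Proposition 3.2, all these local rings have $(\mathrm S_2)$.

We claim that, under (K), the map $\kappa$ has $(\mathrm S_2)$ for every flat $A$.

Suppose first that $\pi$ is itself a retract of $\Lambda$. Then the scheme $\operatorname{Hom}(\pi,G)$ is a retract of $\operatorname{Hom}(\Lambda,G)$. Lemmas 3.1 and 4.1 prove the claim in this case.

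In general, we may take the subgroup in (K) to be normal. Indeed, a finite-index subgroup of a retract of $\Lambda$ is a retract of its preimage in $\Lambda$. That preimage has finite index, so it is again a Kähler group.

Pull $A$ back to the corresponding finite regular cover. The Kuranishi map $\tilde\kappa$ there has $(\mathrm S_2)$. It is equivariant under the deck group, which acts orthogonally, and $\kappa$ is its restriction to the invariant forms. At an invariant point, the set of vectors satisfying (6) is convex and invariant. Averaging gives an invariant vector, which proves the claim.

*Part 1.* By (13), either $\kappa=0$ and $\theta(\mathcal E_A)=1/2$, or $\operatorname{ord}\kappa=2$ and $\theta(\mathcal E_A)=3/4$. The bracket on $H^1$ is symmetric. So by (8), the second case occurs exactly when the bracket is nonzero.

*Part 2.* Choose a finite $s\ge p$ with $1/p-1/n<1/s<1/n$. We use two standard results [We, Theorems A and F].

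- A sequence of connections with curvatures bounded in $L^p$ has a subsequence that converges weakly in $W^{1,p}$ after gauge transformations.
- If $B-A$ is bounded in $W^{1,p}$ and sufficiently small in $L^s$, then $B$ is gauge equivalent to $A+b$, with $d_A^*b=0$ and $\|b\|_s\le C\|B-A\|_s$.

Suppose the assertion fails. Choose $B_j$ with $\|F_{B_j}\|_p\le1/j$, for which it fails with $C=j$. The assertion is gauge invariant. So we may assume that $B_j$ converges weakly in $W^{1,p}$, and hence strongly in $L^s$, to a flat connection $A$. After one more gauge transformation, $A$ is smooth.

By the second result, we may assume $B_j=A+b_j$, with $d_A^*b_j=0$ and $\|b_j\|_s\to0$. Then
$$\Phi(b_j)=(F_{B_j},0),\qquad d\mathcal E_A(b_j)=d_{B_j}^*F_{B_j}.$$
The multiplication estimate used in (10) shows that the Sobolev norms defined by $A$ and by $B_j$ are uniformly equivalent. Proposition 4.2(b), with $k=2$ and $q=p$, gives a contradiction.

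For sharpness, choose a flat $A$ and $\xi\in\mathcal H^1$ with $\Pi[\xi\wedge\xi]\ne0$. Put $B_t=A+a(t\xi)$. By (8) and (9), the $L^2$ and $L^p$ norms of $F_{B_t}$ are comparable to $t^2$. Since $d_A^*F_{B_t}=0$, we have $d_{B_t}^*F_{B_t}=O(t^3)$ uniformly. So the power $3/2$ cannot be lowered.

If the power $1/2$ could be raised, there would be flat connections $A+b_t$ with $b_t=t\xi+o(t)$ in $L^2$. But then
$$0=2\Pi F_{A+b_t}=\Pi[b_t\wedge b_t]=t^2\Pi[\xi\wedge\xi]+o(t^2),$$
which is impossible. ∎

**Example 4.4.** Let $k\ge2$, and let $\pi_1(N)$ be the free nilpotent group of class $k-1$ on two generators. This group is finitely presented, so such an $N$ exists. For $k=3$ one can take the Heisenberg $3$-manifold. Let $G=\mathrm{SU}(2)$, and let $A$ be the product connection.

Use exponential coordinates $(x,y)\in\mathfrak g^2$ for the images of the generators. By the Mal'cev correspondence, applied in $\exp(\mathfrak g\otimes\mathfrak n)$ for each Artin algebra, the ideal of $\operatorname{Hom}(\pi,G)$ is generated by the brackets of length $k$ in $x,y$. This is a cone of degree $k$.

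Identify $\mathfrak g$ with $(\mathbb R^3,\times)$. All these brackets lie in the ideal generated by the components of $x\times y$. Where $x\ne0$, the bracket $(\operatorname{ad}x)^{k-1}y$ generates that ideal, because $(\operatorname{ad}x)^3=-|x|^2\operatorname{ad}x$. The cone is therefore smooth where $x\ne0$, and likewise where $y\ne0$.

So $R_\rho$ is $k$-conical. Corollary 4.3 gives $\theta(\mathcal E_A)=1-\frac1{2k}$ for every metric.

## 5. Proof of Theorem C, part 3

Let $N$ be a closed oriented surface and $A$ a smooth Yang–Mills connection. The section $\tau=*F_A$ is parallel. Hence $\mathfrak l=\ker\operatorname{ad}\tau$ is a parallel bundle of Lie subalgebras, and the induced connection on it is flat.

The Hessian of $\mathcal E_A$ is
$$L=\mathcal J+d_Ad_A^*,\qquad \mathcal Jb=-*\big(d_A*d_Ab+[b,\tau]\big).$$
It is elliptic and formally self-adjoint, so the hypotheses of §1.1 hold with the $L^2$-orthogonal splitting. It preserves the decomposition $\mathfrak l\oplus\mathfrak l^\perp$.

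We first show that $\ker L\subset\Omega^1(\mathfrak l)$, as in the nullity computation of [AB, §5]. Gauge invariance gives $\mathcal Jd_A=0$, and hence $d_A^*\mathcal J=0$. If $Lb=0$, then $d_A^*d_Ad_A^*b=0$. Integrating by parts gives $d_A^*b=0$, and so $\mathcal Jb=0$.

If in addition $b$ takes values in $\mathfrak l^\perp$, where $\operatorname{ad}\tau$ is parallel and invertible, then
$$b=d_A\big((\operatorname{ad}\tau)^{-1}*d_Ab\big).$$
Together with $d_A^*b=0$, this forces $b=0$. The inclusion follows.

The gradient of $\mathcal E_A$ maps $\mathfrak l$-valued forms to $\mathfrak l$-valued forms. By uniqueness in the implicit function theorem, $\mathcal E_A$ and its restriction to these forms have the same reduced energy.

For $\mathfrak l$-valued $b$, the form $F_A$ is $L^2$-orthogonal to $d_Ab$ because $A$ is Yang–Mills. It is orthogonal to $[b\wedge b]$ because $\tau$ is central in $\mathfrak l$. Thus
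$$\mathcal E_A(b)=\tfrac12\|d_Ab+\tfrac12[b\wedge b]\|_2^2+\tfrac12\|d_A^*b\|_2^2.$$

Split $\mathfrak l=\mathfrak z\oplus\mathfrak s$ into its center and semisimple part. This splitting is orthogonal and parallel. The center contributes a quadratic form, whose reduced energy is zero, and it contributes nothing to the bracket.

The bundle $\mathfrak s$ is the adjoint bundle of a flat principal bundle whose structure group is the compact group of isometric automorphisms of its fiber. The remaining summand of $\mathcal E_A$ is the gauge-fixed energy of that flat connection. Since $N$ is Kähler, part 1 applies and completes the proof. ∎
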